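\documentclass[11pt,draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\dotleq}{\stackrel{.}{\leq}}

\begin{document}

\title{A Short Proof of the Optimal Distortion Exponent in MISO/SIMO Channels with Fading Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian source is sent over a block-fading multi-antenna channel to a receiver that also observes the source through an independent Rayleigh fading link. Estella Aguerri and G\"und\"uz determined the optimal distortion exponent of this system when one of the terminals has a single antenna. A short proof of their theorem is given, for every bandwidth ratio and every side information quality. The converse follows by applying the chain rule of mutual information to repeated noisy observations of the source. The matching scheme superposes layers of equal rate whose powers form a geometric progression, and the receiver outputs either the decoded description or the estimate from the side information. The same two arguments give their upper bound for general MIMO channels, and the optimal MIMO exponent at low bandwidth ratios.
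\end{abstract}

\section{Introduction}

A wireless receiver often knows something about a signal before the signal is transmitted. A fusion center, for instance, may already hold the readings of neighboring sensors. When the delay constraint is strict, the transmitter may learn neither the quality of this side information nor that of the channel, and one code has to serve all their realizations. At high SNR, the performance of such a code is summarized by the \emph{distortion exponent}, the rate of decay of the expected distortion with the SNR \cite{Laneman}.

Without side information, the optimal exponent of multiple-input single-output (MISO) and single-input multiple-output (SIMO) channels is found in \cite{GE}. For multiple-input multiple-output (MIMO) channels, superposition coding is shown in \cite{BNC} to be optimal at low bandwidth ratios. Source coding with fading side information is studied in \cite{Ng}, where it is shown that under Rayleigh fading an optimal encoder ignores the side information. A separation theorem for static channels with fading side information is given in \cite{EG2}.

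Estella Aguerri and G\"und\"uz \cite{EG} let both the channel and the side information fade. Their main result \cite[Theorem~6]{EG} is the optimal exponent of MISO/SIMO systems, together with the fact that a broadcast strategy with list decoding (BS-LD) attains it.\footnote{Theorem numbers refer to the arXiv version of \cite{EG}.} Their converse relies on \cite{EG2} and \cite{Ng}, and hence on the multi-state Heegard--Berger rate--distortion function \cite{HB}, its convex optimization, and a passage to the limit in the primal and dual solutions. It continues with estimates of the exponential integral, Varadhan's lemma and a case analysis. Their achievability proof computes a joint outage exponent for every layer, and solves a recursion for the powers that equalizes these exponents.

Our aim is to prove the same theorem without these steps. The idea is that, in the exponent, Rayleigh side information of average SNR $\rho_s$ does nothing more than cap the distortion at $1/\rho_s$. The contributions are as follows:
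\begin{itemize}
\item We show from first principles that an observation carrying $R$ nats per source sample leaves an expected distortion of at least $1/(25(\rho_s+e^{R}))$. The MIMO upper bound of \cite[Theorem~1]{EG} follows at once.
\item We show that $L$ layers of equal rate come within $O(1/L)$ of this bound in MISO/SIMO channels. The code depends on the side information quality in no way, and needs no binning, list decoding or optimization. BS-LD does at least as well, which completes the proof of \cite[Theorem~6]{EG}.
\item With the same layers, we recover the optimal MIMO exponent in the low bandwidth ratio regime.
\end{itemize}

Both arguments have antecedents. The chain rule step is a discrete, one-sided form of the incremental channel argument of Guo, Shamai and Verd\'u \cite{GSV}. Similar sums occur in the Heegard--Berger expression of \cite{Ng} and in stochastic localization \cite{EM}. Sending a successively refined source by superposition is the strategy of \cite{GE,BNC}, and the ability of one layered code to be nearly optimal at all channel gains appears in \cite{DT,TK}. What we add is the observation that these ideas, with Lemma~\ref{lem:cap} below, suffice for the problem of \cite{EG}. The MISO/SIMO proof uses only basic information inequalities and two textbook coding theorems, neither of which involves side information.

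Logarithms are natural. We write $f\doteq\rho^{-a}$ if $\log f/\log\rho\to-a$ as $\rho\to\infty$, and $f\dotleq\rho^{-a}$ if the upper limit of this ratio is at most $-a$.

Section~\ref{sec:model} describes the model. The upper bound is given in Section~\ref{sec:upper}, and the scheme in Section~\ref{sec:scheme}. They are compared in Section~\ref{sec:opt}, and Section~\ref{sec:concl} concludes.

\section{Problem Statement}\label{sec:model}

The model is that of \cite{EG}. The source $S^m$ has i.i.d.\ $\CN(0,1)$ entries. It is mapped to $n\le bm$ channel inputs $\bX_i\in\mathbb{C}^{M_t}$ with $\sum_{i}\E\|\bX_i\|^2\le nM_t$, where $b>0$ is the \emph{bandwidth ratio}.\footnote{If $b=0$, nothing is sent. Then Lemma~\ref{lem:cap} with $R=0$ and (\ref{eq:si}) give the exponent $\nu$, in agreement with Theorem~\ref{th:main}.} The receiver has $M_r$ antennas and observes
\begin{equation}
\bY_i=\sqrt{\rho/M_t}\,\bH\bX_i+\mathbf{N}_i,\quad i=1,\dots,n,
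\qquad\text{and}\qquad
T^m=\sqrt{\rho_s}\,\Gamma_cS^m+Z^m .
\end{equation}
The scalar $\Gamma_c$ and the entries of $\bH$, $\mathbf{N}_i$ and $Z^m$ are i.i.d.\ $\CN(0,1)$ and independent of the source. The \emph{side information gain} $\Gamma\triangleq|\Gamma_c|^2$ thus has density $e^{-\gamma}$. The states $\bH$ and $\Gamma_c$ are known to the receiver only. The receiver forms an estimate $\hat S^m$, with distortion $D\triangleq\frac1m\|S^m-\hat S^m\|^2$.

Let $ED^*$ be the infimum of $\E[D]$ over all block lengths and codes. Our converse holds at every block length, and our scheme works for all large $m$, so one may equally define $ED^*$ by letting $m\to\infty$. Given the \emph{side information quality} $\nu\ge0$, the optimal distortion exponent is
\begin{equation}
\Delta^*(b,\nu)\triangleq-\lim_{\rho\to\infty}\frac{\log ED^*}{\log\rho},\qquad \rho_s\doteq\rho^{\nu}.
\end{equation}
Upper bounds on $\Delta^*$ are proved for the upper limit and lower bounds for the lower limit. Hence the limit exists when they meet.

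Let $M^*\triangleq\max\{M_t,M_r\}$ and $M_*\triangleq\min\{M_t,M_r\}$, and let $\lambda_1\le\dots\le\lambda_{M_*}$ be the nonzero eigenvalues of $\bH\bH^H$. A sum $G_M$ of $M$ independent unit exponential variables has density $x^{M-1}e^{-x}/(M-1)!$, so that
\begin{equation}\label{eq:gamma}
\Pr\{G_M<x\}\le x^M\quad(x\ge0),\qquad
\Pr\{G_M<x\}\ge \frac{x^M}{e\,M!}\quad(0\le x\le1).
\end{equation}
In a MISO/SIMO system, i.e., when $M_*=1$, the only eigenvalue is $\lambda_1=\|\bH\|^2$, which is distributed as $G_{M^*}$.

\section{Distortion Exponent Upper Bound}\label{sec:upper}

In this section we first bound the benefit of the side information for an arbitrary observation of the source, and then take that observation to be the channel output.

\begin{lemma}\label{lem:cap}
Let $(S^m,V)$ be independent of $(\Gamma_c,Z^m)$, and let $I(S^m;V)\le mR$. Then every estimate of $S^m$ from $(V,T^m,\Gamma_c)$ satisfies
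\begin{equation}
\E[D]\ge\frac{1}{25\,(\rho_s+e^{R})}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

Let $C(\bH)\triangleq\log\det(\mathbf{I}+\rho\bH\bH^H)$. Let $d^*(r)$ be the diversity--multiplexing tradeoff, which interpolates linearly between the values $d^*(k)=(M^*-k)(M_*-k)$, $k=0,\dots,M_*$, and vanishes for $r\ge M_*$. It is the outage exponent \cite[Theorem~4]{ZT}:
\begin{equation}\label{eq:dmt}
\Pr\{C(\bH)<r\log\rho\}\doteq\rho^{-d^*(r)},\qquad 0<r<M_*.
\end{equation}
For $M_*=1$ no citation is needed. The event is then $\{\lambda_1<(\rho^r-1)/\rho\}$, and (\ref{eq:gamma}) gives (\ref{eq:dmt}) with $d^*(r)=M^*(1-r)$.

\begin{theorem}\label{th:upper}
For all $M_t$ and $M_r$,
\begin{equation}\label{eq:up}
\Delta^*(b,\nu)\le\Delta_{up}(b,\nu)\triangleq\min_{0\le r\le M_*}\big[\,d^*(r)+\max\{\nu,br\}\,\big].
\end{equation}
\end{theorem}
\begin{proof}
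See Appendix~\ref{app:upper}.
\end{proof}

Every case of \cite[Theorem~1]{EG} is obtained by substituting a value of $r$ in (\ref{eq:up}). The choice $r=M_*$ gives $\max\{\nu,bM_*\}$, and $r=\min\{\nu/b,M_*\}$ gives $\nu+d^*(\nu/b)$. In the remaining case, $2k-1\le b-(M^*-M_*)<2k+1$ and $\nu\le b(M_*-k)$ for some $1\le k<M_*$. There, $r=M_*-k$ gives
\[
k(M^*-M_*+k)+b(M_*-k)=\sum_{i=1}^{M_*}\min\{b,\,2i-1+M^*-M_*\}.
\]

\section{Achievable Scheme}\label{sec:scheme}

We use two classical coding theorems, for a fixed number of layers $L$.

\emph{Successive refinement} \cite{EC}, \cite[Ch.~13]{EK}. For $R_s>0$, the source $S^m$ can be described by $L$ indices, each with rate tending to $R_s$ nats per sample as $m\to\infty$, so that for every $l$ the first $l$ indices yield expected distortion at most $e^{-lR_s}+o(1)$.

\emph{Superposition coding} \cite{SS}, \cite[Ch.~5]{EK}. Let $\bX^n=\sum_{l=1}^L\sqrt{\rho_l/\rho}\,\bX_l^n$, where the codewords $\bX_l^n$ are taken from $L$ independent codebooks with i.i.d.\ $\CN(0,1)$ entries. Fix $\bH$, and suppose that for each $l\le j$ the limiting rate of layer $l$ is strictly less than
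\begin{equation}\label{eq:Il}
I_l\triangleq\sum_{i=1}^{M_*}\log\Big(1+\frac{g_i\,\rho_l}{1+g_i\sum_{k>l}\rho_k}\Big),\qquad g_i\triangleq\frac{\lambda_i}{M_t}.
\end{equation}
Then successive cancellation recovers the first $j$ messages, with an error probability whose average over the codebooks tends to zero, uniformly in the messages.

\subsection{Broadcast strategy with equal layers}

Let $M_*=1$ and $g\triangleq g_1$. Fix $L$, and let $\rho$ be so large that $q\triangleq\rho^{1/L}>2$. Layer $l=1,\dots,L$ is given the power and the rate
\begin{equation}\label{eq:alloc}
\rho_l\triangleq(q-1)\,q^{L-l},\qquad R_0\triangleq\log(q/2).
\end{equation}
It carries the $l$-th index of a successive refinement code with $R_s=bR_0$, over $n=\lfloor bm\rfloor$ channel uses. The total power is $\sum_l\rho_l=\rho-1$, and the interference seen by layer $l$ has power $\sum_{k>l}\rho_k\le q^{L-l}$. Therefore
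\begin{equation}\label{eq:dec}
g\,q^{L-l}\ge1\quad\Longrightarrow\quad
I_l\ge\log\Big(1+(q-1)\frac{g\,q^{L-l}}{1+g\,q^{L-l}}\Big)\ge\log\frac{q+1}{2}>R_0 .
\end{equation}
Let $J$ be the number of indices $l\in\{1,\dots,L\}$ with $g\,q^{L-l}\ge1$. By (\ref{eq:dec}), layers $1,\dots,J$ can be decoded, and they yield distortion $e^{-bJR_0}$. The linear estimate from $T^m$ alone yields distortion $(1+\rho_s\Gamma)^{-1}$. The receiver knows both numbers and outputs the better estimate, which leads to
\begin{equation}\label{eq:EDL}
ED_L\triangleq\E\Big[\min\big\{e^{-bJR_0},\,(1+\rho_s\Gamma)^{-1}\big\}\Big].
\end{equation}

\begin{theorem}\label{th:ach}
Let $M_*=1$. As $m\to\infty$, the scheme achieves expected distortion at most $ED_L+o(1)$, and
\begin{equation}
ED_L\dotleq\rho^{-\Delta_{up}(b,\nu)+M^*/L}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

\subsection{Broadcast strategy with list decoding (BS-LD)}\label{sec:bsld}

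BS-LD, as specified in \cite{EG}, uses the same superposition but lets the side information assist the decoder. Run it with the parameters (\ref{eq:alloc}), that is, with the power exponents $\xi_l=1-l/L$ of \cite{EG}. It then adds a dummy layer of unit power, which raises the interference to exactly $q^{L-l}$, so (\ref{eq:dec}) remains valid. Having decoded $l-1$ layers, it decodes layer $l$ if
\[
bI_l>\log\frac{e^{blR_0}+\rho_s\Gamma}{e^{b(l-1)R_0}+\rho_s\Gamma},
\]
and with $l$ layers its distortion is $(e^{blR_0}+\rho_s\Gamma)^{-1}$. The right-hand side of the decoding condition is at most $bR_0$. Hence BS-LD decodes at least $J$ layers, and its distortion is at most the minimum in (\ref{eq:EDL}). Theorem~\ref{th:ach} therefore holds for BS-LD as well.

\section{Optimal Distortion Exponent and Discussion}\label{sec:opt}

\subsection{MISO/SIMO/SISO channels}

We can now prove the main theorem of \cite{EG}.

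\begin{theorem}\label{th:main}
If $M_*=1$, then
\begin{equation}\label{eq:main}
\Delta^*(b,\nu)=
\begin{cases}
\max\{\nu,b\}&\text{for } b\le\max\{M^*,\nu\},\\[2pt]
M^*+\nu\left(1-\dfrac{M^*}{b}\right)&\text{for } b>\max\{M^*,\nu\}.
\end{cases}
\end{equation}
This exponent is achieved in the limit of infinitely many layers, both by the equal-layer scheme and by BS-LD.
\end{theorem}
\begin{proof}
Letting $L\to\infty$ in Theorem~\ref{th:ach} and Section~\ref{sec:bsld}, both schemes meet the bound of Theorem~\ref{th:upper}. Hence
\begin{equation}\label{eq:min}
\Delta^*(b,\nu)=\min_{0\le r\le1}\big[\,M^*(1-r)+\max\{\nu,br\}\,\big].
\end{equation}
The function in brackets has slope $-M^*$ for $r<\nu/b$, and slope $b-M^*$ for $r>\nu/b$. If $b\le\max\{M^*,\nu\}$, it is nonincreasing on $[0,1]$, and the minimum is at $r=1$. Otherwise the minimum is at $r=\nu/b$. These are the two cases of (\ref{eq:main}).
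\end{proof}

The law of $\Gamma$ enters the proof only through a positive lower bound and a finite upper bound on its density on $[0,1]$. So (\ref{eq:main}) also holds, for example, for Rician side information with a fixed Rician factor.

\subsection{MIMO channels with low bandwidth ratios}

Multiplying the rate of each layer by $M_*$ gives the other optimality result of \cite{EG}.

\begin{proposition}\label{pr:low}
If $bM_*\le\max\{\nu,\,M^*-M_*+1\}$, then $\Delta^*(b,\nu)=\max\{\nu,bM_*\}$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:low}.
\end{proof}

For MIMO channels outside this regime, \cite{EG} computes the exponents of several further schemes, which in general fall short of the upper bound. We do not rederive those exponents, and we do not narrow that gap.

\section{Conclusions}\label{sec:concl}

We have given a short proof of the optimal distortion exponent of MISO/SIMO channels with Rayleigh fading side information. The converse shows that such side information can, in the exponent, do no more than cap the distortion at $1/\rho_s$. A receiver attains this cap simply by falling back on the side information when the channel is poor. It then remains to deliver nearly the full channel rate at every channel gain, which equal layers do.

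\appendices

\section{Proofs of Lemma~\ref{lem:cap} and Theorem~\ref{th:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Let $U_k\triangleq S^m+Z_k^m$, $k=1,2,\dots$, where the $Z_k^m\sim\CN(0,\mathbf{I})$ are independent of each other and of everything else. Write $U^k=(U_1,\dots,U_k)$, and define
\[
\hat S_k\triangleq\E[S^m\,|\,V,U^k],\qquad D_k\triangleq\tfrac1m\E\|S^m-\hat S_k\|^2\le1,\qquad k\ge0 .
\]
The vector $U_{k+1}-\hat S_k$ has power $1+D_k$ per entry. Since conditioning reduces entropy, and the Gaussian law maximizes entropy for a given power,
\[
I(S^m;U_{k+1}\,|\,V,U^k)\le h(U_{k+1}-\hat S_k)-h(Z_{k+1}^m)\le m\log(1+D_k)\le mD_k .
\]
By the chain rule, for every $K\ge1$,
\[
m\log(1+K)=I(S^m;U^K)\le I(S^m;V,U^K)\le mR+m\sum_{k=0}^{K-1}D_k .
\]
Take $K\triangleq\lceil\max\{\rho_s,e^{R+2}\}\rceil$. Then $\log(1+K)\ge R+2$, and $D_0\le1$, so
\begin{equation}\label{eq:sum}
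D_1+\dots+D_K\ge1 .
\end{equation}

Now fix $1\le k\le K$ and a value of $\Gamma_c$ with $k-1<K\Gamma\le k$. The vector $\sqrt{\rho_s}\,\Gamma_c(U_1+\dots+U_k)/k$ equals $\sqrt{\rho_s}\,\Gamma_cS^m$ plus Gaussian noise of variance $\rho_s\Gamma/k\le1$. By adding independent noise, a receiver holding $(V,U^k)$ can therefore simulate $(V,T^m)$. So the expected distortion given this $\Gamma_c$ is at least $D_k$. The density of $\Gamma$ is at least $1/e$ on $[0,1]$, so each event $\{k-1<K\Gamma\le k\}$ has probability at least $1/(eK)$. By (\ref{eq:sum}),
\[
\E[D]\ge\frac{D_1+\dots+D_K}{eK}\ge\frac{1}{eK}.
\]
Finally, $K\le\rho_s+e^{R+2}+1\le9(\rho_s+e^R)$, and $9e<25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Take any code and fix the value of $\bH$. The average input correlation matrix $\mathbf{Q}=\frac1n\sum_i\E[\bX_i\bX_i^H]$ has trace at most $M_t$, so $\mathbf{Q}\preceq M_t\mathbf{I}$. The usual capacity bound gives
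\[
I(S^m;\bY^n)\le n\log\det\Big(\mathbf{I}+\frac{\rho}{M_t}\bH\mathbf{Q}\bH^H\Big)\le m\,b\,C(\bH).
\]
Apply Lemma~\ref{lem:cap} with $V=\bY^n$ and $R=bC(\bH)$, and average over the channel states with $C(\bH)<r\log\rho$. For $0<r<M_*$, by (\ref{eq:dmt}),
\[
ED^*\ge\frac{\Pr\{C(\bH)<r\log\rho\}}{25\,(\rho_s+\rho^{br})}\doteq\rho^{-d^*(r)-\max\{\nu,br\}} .
\]
The exponent is continuous in $r$, so the endpoints may be included.
\end{proof}

\section{Proof of Theorem~\ref{th:ach}}\label{app:ach}

We first compute the exponent. The side information alone gives
\begin{equation}\label{eq:si}
\E\Big[\frac{1}{1+\rho_s\Gamma}\Big]\le\int_0^1\frac{d\gamma}{1+\rho_s\gamma}+\frac1{\rho_s}
=\frac{1+\log(1+\rho_s)}{\rho_s}\doteq\rho^{-\nu},
\end{equation}
while $l$ layers give $e^{-blR_0}\doteq\rho^{-bl/L}$. If $J=l<L$, then $\lambda_1<M_t\,q^{l+1-L}$. By (\ref{eq:gamma}),
\begin{equation}\label{eq:J}
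\Pr\{J=l\}\dotleq\rho^{-M^*(1-l/L)+M^*/L},
\end{equation}
and this holds trivially for $l=L$. Since $J$ and $\Gamma$ are independent,
\begin{equation}\label{eq:final}
ED_L\le\sum_{l=0}^L\Pr\{J=l\}\,\min\Big\{e^{-blR_0},\,\E\Big[\frac1{1+\rho_s\Gamma}\Big]\Big\}
\dotleq\sum_{l=0}^L\rho^{-[M^*(1-l/L)+\max\{\nu,\,bl/L\}]+M^*/L}.
\end{equation}
Each bracket is the function minimized in (\ref{eq:up}), evaluated at $r=l/L$. It is therefore at least $\Delta_{up}(b,\nu)$, as required.

It remains to check, for fixed $\rho$ and $L$, that the power constraint and the decoding errors do not affect (\ref{eq:EDL}). Let the encoder send zero if the superposed codeword has energy above $nM_t$. Every choice of codebooks then meets the power constraint. This event has vanishing probability, by the law of large numbers, because $\sum_l\rho_l<\rho$.

Project every reconstruction point of the source code onto the ball of radius $\sqrt m$. This adds at most $(\|S^m\|-\sqrt m)^+$ to the norm of the error, and hence $o(1)$ to the expected distortion. Whatever indices are decoded, the distortion is now at most $2+2\|S^m\|^2/m$, which has a bounded second moment. By the Cauchy--Schwarz inequality, events of vanishing probability contribute $o(1)$.

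Thus, for each $(\bH,\Gamma_c)$, the distortion averaged over the codebooks is at most $4$, and is asymptotically at most the minimum in (\ref{eq:EDL}). By bounded convergence, its average over the states is at most $ED_L+o(1)$. Some choice of codebooks is at least as good as this average.\hfill$\square$

\section{Proof of Proposition~\ref{pr:low}}\label{app:low}

The upper bound is Theorem~\ref{th:upper} with $r=M_*$. For achievability, keep the powers in (\ref{eq:alloc}), give each layer the rate $M_*R_0$, and define $J$ by $g=\lambda_1/M_t$. If $g\,q^{L-l}\ge1$, then (\ref{eq:dec}) applies to each of the $M_*$ terms of (\ref{eq:Il}), so $I_l>M_*R_0$. Hence (\ref{eq:EDL}) is achieved with $b$ replaced by $bM_*$.

Let $M_0\triangleq M^*-M_*+1$, and let $\mathbf{A}$ be whichever of $\bH$ and $\bH^H$ has size $M_*\times M^*$. Let $\delta_i$ be the distance from row $i$ of $\mathbf{A}$ to the span of the other rows. Then $\delta_i^2$ is distributed as $G_{M_0}$, and
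\[
\lambda_1^{-1}\le\mathrm{Tr}\{(\mathbf{A}\mathbf{A}^H)^{-1}\}=\sum_{i=1}^{M_*}\delta_i^{-2}.
\]
By the union bound and (\ref{eq:gamma}), $\Pr\{\lambda_1<x\}\le M_*(M_*x)^{M_0}$. So (\ref{eq:J}) and (\ref{eq:final}) hold with $(M^*,b)$ replaced by $(M_0,bM_*)$. As $L\to\infty$, the scheme achieves the minimum in (\ref{eq:min}) for these parameters. By the evaluation in the proof of Theorem~\ref{th:main}, this minimum equals $\max\{\nu,bM_*\}$ when $bM_*\le\max\{M_0,\nu\}$.\hfill$\square$

\end{document}
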